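# Exact Quantitative Types for Dynamic Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Kesner and Ventura gave a type system that measures exactly the head evaluation of a λ-calculus with static pair patterns. They left dynamic patterns and other strategies open. We prove the corresponding theorem for the whole Pure Pattern Calculus, and for evaluation of open terms to full normal form. This calculus is not sequential, so a term can have evaluations of many different costs. We show that these costs are exactly the weights of its tight typings. We also characterise normalisation by typability, and show that every strategy contracting necessary sets of redexes normalises, with an explicit bound.

## 1. Introduction

### Previous results

Non-idempotent intersection types measure evaluation [9, 10]. For the λ-calculus, the tight typings of Accattoli, Graham-Lengrand and Kesner [3] give exact lengths of head, leftmost and maximal evaluation.

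Alves, Kesner and Ventura [1] extended this to pair patterns. Their main theorem says that a term has a tight typing with counters $(b,e,m,n)$ if and only if head evaluation reaches a canonical form of size $n$ in $b$ beta, $e$ substitution and $m$ matching steps. Solvability and inhabitation for this calculus are settled in [8]. The strongest related results that I know are in the first three rows below.

| | Patterns | Evaluation | What types give |
|---|---|---|---|
| Alves–Kesner–Ventura [1] | static pairs | head | exact counts |
| Alves–Kesner–Ramos [2] | static constructors, case | weak, closed terms | upper bounds |
| Barenbaum–Bonelli–Mohamed [6] | static constructors, case | to normal form | termination |
| **This paper** | **arbitrary terms** | **weak and to normal form, open terms** | **exact counts** |

Dynamic patterns are the first item of future work in [1]. Their standard calculus is the Pure Pattern Calculus (PPC) of Jay and Kesner [11]. In PPC, patterns are computed at run time, a pattern $\hat x\,\hat y$ decomposes any compound data structure, and computation continues after a failed match. Type safety is known for a fragment with static patterns [14]. I know of no characterisation of normalisation in PPC by types, even a qualitative one.

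On the operational side, outermost-fair reduction normalises in weakly orthogonal, fully extended higher-order systems [12]. Sekar and Ramakrishnan [13] introduced *necessary sets* of redexes for first-order systems. Bonelli, Kesner, Lombardi and Ríos [7] proved that contracting necessary sets normalises in PPC, provided the sets are also *never-gripping*.

### What is new

We give a type system for unrestricted PPC with the following properties, stated precisely in Section 3.

- **A.** Tight typings give exactly the possible numbers of beta steps, substitutions, decompositions and failures, and the size of the normal form.
- **B.** A term has a normal form if and only if it has a tight typing.
- **C.** For failure-free computations the counts are unique, as in [1].
- **D.** For PPC, the never-gripping hypothesis of [7] can be dropped, and typings bound the number of multisteps.

Three features of PPC need new treatment.

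1. A name bound by a pattern can be passed to unknown code, so it must appear in types outside its scope.
2. A pattern can bind a partial data structure, which is computed once and then copied.
3. A failing match discards unfinished work, which must still be counted.

The calculus of [1] has explicit matchings acting at a distance, which PPC lacks. Theorem A therefore carries the statement of [1] to a richer pattern language and to full normalisation, but does not contain it as a literal instance.

## 2. The calculus

### Terms and reduction

We follow [7, 11]. Terms are

$$t,p,s,u ::= x \mid \hat x \mid t\,u \mid \lambda_\theta\, p.s$$

where $x$ ranges over names and $\theta$ over finite sets of names. The abstraction binds the *symbols* $\hat x$ in the pattern $p$ and the *variables* $x$ in the body $s$, for $x\in\theta$. Free symbols act as constructors. Terms are taken up to α-conversion.

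We write $\mathrm{fn}(t)$ for the names free in $t$ in either role, $|t|$ for its number of nodes, and $@(t)$ for its number of applications. Put $\lambda x.s=\lambda_{\{x\}}\hat x.s$ and $I=\lambda x.x$.

A term $\hat a\,u_1\cdots u_n$ is *data*, and is *compound* if $n\ge1$. A *value* (a "matchable form" in [11]) is data or an abstraction. Relative to $\theta$, a *binder* is a symbol $\hat x$ with $x\in\theta$.

The *outcome* $\mathrm{out}_\theta(p,u)$ is given by the first applicable clause:

1. $\{x\}$, if $p=\hat x$ is a binder;
2. $\emptyset$, if $p=u=\hat a$;
3. $\mathrm{out}_\theta(p_1,u_1)\uplus \mathrm{out}_\theta(p_2,u_2)$, if $p=p_1p_2$ and $u=u_1u_2$ are both compound data;
4. $\mathsf{fail}$, if $p$ and $u$ are values;
5. $\mathsf{wait}$ otherwise.

Here $o\uplus o'$ is $\mathsf{fail}$ if either operand is $\mathsf{fail}$, and otherwise $\mathsf{wait}$ if either is $\mathsf{wait}$. For two sets it is their union if they are disjoint, and $\mathsf{fail}$ if not.

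The term $(\lambda_\theta p.s)u$ is a *redex* if its outcome is not $\mathsf{wait}$. There are two kinds.

- If the outcome is $\theta$, the redex is *successful*. Clause 1 associates a subterm $u_x$ of $u$ with each $x\in\theta$. The contractum is $s\{u_x/x\}_{x\in\theta}$, and the *cost* is $(1,|\theta|,@(p),0)$.
- Otherwise the redex *fails*. The contractum is $I$, and the cost is $(0,0,0,1)$.

Reduction $\to$ contracts a redex in any context, including inside patterns. Costs add along a sequence. A cost $w=(b,e,m,f)$ counts successful steps, substitutions, decompositions in successful matches, and failures. Its *length* is $\ell(w)=b+f$. Costs are ordered componentwise.

### Evaluation

Evaluation reduces only where a result is demanded, and allows a match to inspect its components in any order (compare [5, 7]). A context is a term with one hole $\Box$. In deciding whether a context is data, the hole counts as a variable. *Weak contexts* are

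$$W ::= \Box \mid W\,u \mid (\lambda_\theta P.s)\,U,$$

where $(P,U)$ is a *$\theta$-inspection*, that is, a pair of one of these forms:

- **(I1)** $(W,u)$.
- **(I2)** $(p,W)$, where $p$ is a value and not a binder.
- **(I3)** $(P_1P_2,\,U_1U_2)$, where $P_1$ and $U_1$ are data, one of the pairs $(P_i,U_i)$ is a $\theta$-inspection, and the other is a pair of terms.

A *weak step* contracts a redex in a weak context. A term without weak steps is *weakly normal*. Values are weakly normal.

A *demanded step* is a weak step of a subterm all of whose proper ancestors are weakly normal. Every non-normal term has one: take an outermost subterm that is not weakly normal. An *evaluation* is a sequence of demanded steps ending in a normal form. On λ-terms, weak steps are weak head steps, and leftmost-outermost steps are demanded.

**Example 1.** Let $\Omega=(\lambda x.xx)(\lambda x.xx)$, and consider

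$$(\lambda_\emptyset\,\hat c\,\hat a\,\hat a.\;s)\;(\hat c\;\Omega\;(I\hat d)).$$

An evaluation makes $k\ge0$ steps in $\Omega$ and one step $I\hat d\to\hat d$, and then fails. The possible costs are $(k+1,k+1,0,1)$. Left-to-right matching diverges here, and right-to-left matching diverges on the mirror image. This is why we treat all orders together.

## 3. The type system

### Types

Let $A,B$ range over finite multisets of types, with sum $+$ and empty multiset $[\,]$.

$$\begin{array}{ll}
\text{types}&\sigma,\pi ::= \bot\mid\delta\mid A\to\sigma\mid\mathsf{fun}\mid\mathsf{lam}_n(\theta,\tau)\mid\mathsf{ne}_n\\
\text{data types}&\delta ::= a\mid\delta\cdot A\qquad(a\text{ a name})\\
\text{normal types}&\tau ::= a\cdot[\tau_1]\cdots[\tau_k]\mid\mathsf{lam}_n(\theta,\tau)\mid\mathsf{ne}_n\qquad(k\ge 0)
\end{array}$$

The type $\bot$ describes a computation that may be started and then abandoned. Unlike $[\,]$, it can carry a positive cost. Normal types describe terms that are evaluated completely. Their sizes are

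$$|a|=1,\qquad |\delta\cdot[\tau]|=|\delta|+|\tau|+1,\qquad |\mathsf{lam}_n(\theta,\tau)|=|\mathsf{ne}_n|=n.$$

The *shallow* types are $\mathsf{fun}$ and the types $a\cdot[\,]\cdots[\,]$, including $a$. For a value $v$, let $\mathrm{sh}(v)$ be $\mathsf{fun}$ if $v$ is an abstraction, and otherwise the shallow type with the head and number of arguments of $v$.

A multiset $A$ *splits* $a\cdot A_1\cdots A_n$ if

$$A=[\,a\cdot A_1^j\cdots A_n^j\,]_{j\in J}\quad\text{and}\quad \textstyle\sum_j A_i^j=A_i\ \text{ for all } i.$$

The index set $J$ may be empty.

Fix a variable $*$. The *skeleton* of a type or multiset is a term:

- $\mathrm{sk}(\bot)=\mathrm{sk}(\mathsf{ne}_n)=*$.
- Arrow types, $\mathsf{fun}$ and $\mathsf{lam}$ types have skeleton $I$.
- $\mathrm{sk}(a)=\hat a$ and $\mathrm{sk}(\delta\cdot A)=\mathrm{sk}(\delta)\,\mathrm{sk}(A)$.
- $\mathrm{sk}([\sigma])=\mathrm{sk}(\sigma)$, and $\mathrm{sk}(A)=*$ if $A$ is not a singleton.

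Put $\mathrm{out}_\theta(\pi,A)=\mathrm{out}_\theta(\mathrm{sk}(\pi),\mathrm{sk}(A))$.

*Environments* $\Gamma,\Delta,E$ map variables to multisets, almost all empty. They are added and ordered pointwise, and $0$ is the empty environment. We write $\Delta|_\theta$ for restriction to $\theta$ and $\Delta\setminus\theta$ for the rest. An environment is *tight* if every type in it is $\mathsf{ne}_1$.

### Matching rules

The judgement $E\Vdash_\theta\pi\triangleright A$ says that a pattern of type $\pi$ uses its argument as $A$ and supplies $E$ to the body.

- **(bind)** $x{:}A\Vdash_\theta x\triangleright A$, if $x\in\theta$.
- **(idle)** $0\Vdash_\theta\bot\triangleright[\,]$.
- **(test)** $0\Vdash_\theta\pi\triangleright[\sigma]$, if $\pi$ is shallow, $\pi\notin\theta$, $\sigma$ is shallow or $\bot$, and $\pi,\sigma$ are not both of the form $\delta\cdot B$.
- **(comp)** If $E_1\Vdash_\theta\delta\triangleright A_1$, $\;E_2\Vdash_\theta\pi\triangleright A_2$ and $A_1$ splits $\delta'$, then $E_1+E_2\Vdash_\theta\delta\cdot[\pi]\triangleright[\delta'\cdot A_2]$.

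### Typing rules

The axioms are

$$\textbf{(var)}\ x{:}[\sigma]\vdash x:\sigma\qquad
\textbf{(sym)}\ \vdash\hat a:a\qquad
\textbf{(bot)}\ \vdash t:\bot\qquad
\textbf{(fun)}\ \vdash\lambda_\theta p.s:\mathsf{fun}.$$

Rule **(many)** derives $\sum_j\Gamma_j\vdash t:[\sigma_j]_{j\in J}$ from a possibly empty family $\Gamma_j\vdash t:\sigma_j$.

The rules for applications are

$$\frac{\Gamma\vdash t:A\to\sigma\quad\Delta\vdash u:A}{\Gamma+\Delta\vdash tu:\sigma}\,\textbf{(app)}\qquad
\frac{\Gamma\vdash t:\delta\quad\Delta\vdash u:A}{\Gamma+\Delta\vdash tu:\delta\cdot A}\,\textbf{(data)}\qquad
\frac{\Gamma\vdash t:\bot}{\Gamma\vdash tu:\bot}\,\textbf{(skip)}$$

$$\frac{\Gamma\vdash t:\mathsf{ne}_n\quad\Delta\vdash u:\tau}{\Gamma+\Delta\vdash tu:\mathsf{ne}_{n+|\tau|+1}}\,\textbf{(neut)}\qquad
\frac{\Gamma\vdash t:\mathsf{lam}_n(\theta,\tau')\quad\Delta\vdash u:\tau\quad\mathrm{out}_\theta(\tau',[\tau])=\mathsf{wait}}{\Gamma+\Delta\vdash tu:\mathsf{ne}_{n+|\tau|+1}}\,\textbf{(stuck)}$$

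The rules for abstractions are

$$\frac{\Gamma\vdash p:\pi\quad E\Vdash_\theta\pi\triangleright A\quad\mathrm{out}_\theta(\pi,A)=\theta\quad\Delta\vdash s:\sigma\quad\Delta|_\theta=E}{\Gamma+(\Delta\setminus\theta)\vdash\lambda_\theta p.s:A\to\sigma}\,\textbf{(succ)}$$

$$\frac{\Gamma\vdash p:\pi\quad 0\Vdash_\theta\pi\triangleright A\quad\mathrm{out}_\theta(\pi,A)\notin\{\theta,\mathsf{wait}\}\quad\vdash I:\sigma}{\Gamma\vdash\lambda_\theta p.s:A\to\sigma}\,\textbf{(fail)}$$

$$\frac{\Gamma\vdash p:\pi\quad 0\Vdash_\theta\pi\triangleright A}{\Gamma\vdash\lambda_\theta p.s:A\to\bot}\,\textbf{(probe)}\qquad
\frac{\Gamma\vdash p:\tau\quad\Delta\vdash s:\tau'\quad\Delta|_\theta\text{ tight}}{\Gamma+(\Delta\setminus\theta)\vdash\lambda_\theta p.s:\mathsf{lam}_{|\tau|+|\tau'|+1}(\theta,\tau)}\,\textbf{(lam)}$$

Each instance of these four rules chooses an α-representative and *opens* the names in $\theta$. We impose one global condition on derivations.

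> **Freshness.** Distinct rule instances open disjoint sets of names, and no opened name is free in the term typed at the root.

Subderivations inherit this condition. Opened names may occur in types anywhere in the derivation. The environment of a derivable judgement mentions only free variables of its term.

The *weight* of a derivation is the sum of $(1,|\theta|,@(\mathrm{sk}(\pi)),0)$ over its instances of (succ), and $(0,0,0,1)$ over its instances of (fail). We write $\Gamma\vdash^w t:\sigma$ for a derivation of weight $w$.

A derivation with a tight environment is *tight* if its type is normal, and *shallow* if its type is shallow. A *lax* derivation may use $\Delta|_\theta\le E$ in (succ). Ordinary derivations are called *strict* when the contrast matters. Every strict derivation is lax.

Tightness comes from [3], and a separate judgement for patterns from [1, 8]. Splitting adapts the treatment of values in call-by-value types [4]. If pairs are written $\hat c\,t\,u$, the product type $\times(A,B)$ of [1] is $c\cdot A\cdot B$.

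### Examples

*A dynamic pattern.* The term

$$(\lambda x.\,\lambda_{\{y\}}(x\,\hat y).\,y)\;(\lambda z.\hat c\,z)\;(\hat c\,\hat d)$$

evaluates to $\hat d$ at cost $(3,3,1,0)$. To type it with this weight, give both $x$ and $\lambda z.\hat c\,z$ the type $[y]\to c\cdot[y]$. The bound name $y$ occurs in types outside its scope.

*Freshness is needed.* The term $(\lambda x.(\lambda_{\{y\}}x.y)\,\hat c)\,\hat d$ evaluates to $I$, by a failure. If we could rename $y$ to $d$ and open it, the pattern $x$ would have the type of a binder, and the whole term would get type $c$.

*Abandoned work.* Put $A_0=[\,]$ and $A_{k+1}=[A_k\to\bot]+A_k$. One instance of (succ) gives $\lambda x.xx:A_k\to\bot$. Hence $\Omega:\bot$ has derivations of every weight $(k,k,0,0)$. Typing the argument in Example 1 by $[c\cdot[\bot]\cdot[d]]$ yields all the costs listed there.

### Main results

**Theorem A (exact costs).** Let $t$ be any PPC term, $w\in\mathbb N^4$ and $n\in\mathbb N$.

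1. The term $t$ has a tight derivation of weight $w$ whose type has size $n$ if and only if it has an evaluation of cost $w$ to a normal form of size $n$.
2. The term $t$ has a shallow derivation of weight $w$ if and only if a sequence of weak steps of cost $w$ takes it to a value.

**Theorem B (normalisation).** A term has a normal form if and only if it has a tight derivation, if and only if it has an evaluation. It reduces to a value if and only if it has a shallow derivation.

**Theorem C (uniqueness without failure).** If some evaluation of $t$ has no failing step, then all maximal sequences of demanded steps from $t$ are finite and have the same cost.

For a normalisable term $t$, let $\mu(t)$ be the least length of an evaluation. By Theorem A, it is also the least $\ell(w)$ over weights of tight derivations. A set $R$ of redexes of $t$ is *necessary* if every reduction from $t$ to normal form contracts a residual of a member of $R$.

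**Theorem D (necessary sets).** Let $t$ be normalisable. No step from $t$ increases $\mu$, and every necessary set contains a redex whose contraction decreases $\mu$. Consequently, repeatedly contracting necessary sets by complete developments reaches the normal form in at most $\mu(t)$ rounds. This bound on the number of rounds persists if arbitrary steps are interleaved.

## 4. Basic lemmas

Everything in this section holds for both strict and lax derivations. A derivation is *null* if it has empty environment and weight $0$, and opens no name.

**Lemma 1 (values).**

(a) An abstraction has only $\bot$, $\mathsf{fun}$, arrow and $\mathsf{lam}$ types. Apart from $\bot$, the term $\hat a\,u_1\cdots u_n$ has only types $a\cdot A_1\cdots A_n$. A derivation of such a type consists of derivations of $u_i:A_i$.

(b) The only shallow type of a value $v$ is $\mathrm{sh}(v)$, and it is derivable. All derivations of $v:\mathrm{sh}(v)$ and of $v:\bot$ are null.

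(c) Let $v$ be data. If $A$ splits $\delta$, a derivation of $v:\delta$ can be regrouped into one of $v:A$. Conversely, a derivation of $v:A$ with $\bot\notin A$ can be regrouped into one of $v:\delta$, where $A$ splits $\delta$. Regrouping preserves the environment, weight and opened names.

*Proof.* For abstractions, (a) and (b) are read off the rules. For data, use induction on $n$. A proper prefix has no arrow, $\mathsf{ne}$ or $\mathsf{lam}$ type, so only (sym), (data), (bot) and (skip) occur along the spine. This gives (a) and (b).

For (c), partition or merge the premises of the (many) rules typing the $u_i$. When $A=[\,]$, take $\delta=\mathrm{sh}(v)$. ∎

Order outcomes by $o\sqsubseteq o'$ if $o=\mathsf{wait}$ or $o=o'$. The operation $\uplus$ is monotone for this order.

**Lemma 2 (agreement).** Suppose $p:\pi$ and $u:A$ are derivable, in any environments.

(a) If neither $\mathrm{out}_\theta(p,u)$ nor $\mathrm{out}_\theta(\pi,A)$ is $\mathsf{wait}$, they are equal.

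(b) If $\pi$ is normal and $A=[\tau]$ with $\tau$ normal, then $\mathrm{out}_\theta(p,u)\sqsubseteq\mathrm{out}_\theta(\pi,A)$.

*Proof.* Define the skeleton of a term: it is $*$ for a non-value, $I$ for an abstraction, and $\hat a\,\mathrm{sk}(u_1)\cdots\mathrm{sk}(u_n)$ for data. By induction on $p$,

$$\mathrm{out}_\theta(p,u)=\mathrm{out}_\theta(\mathrm{sk}(p),\mathrm{sk}(u)).$$

Order skeletons by making $*$ least and comparing data with equal head and length argument by argument. Then $\mathrm{out}_\theta$ is monotone, by induction on the pattern. Indeed, if one of clauses 1–4 applies to a pair, the same clause applies to every larger pair, and $\uplus$ is monotone.

Suppose $t:\sigma$ is derivable. Induction on $t$, using Lemma 1(a), shows that $\mathrm{sk}(t)$ and $\mathrm{sk}(\sigma)$ have a common upper bound. It also shows that $\mathrm{sk}(t)\le\mathrm{sk}(\sigma)$ when $\sigma$ is normal. Both claims now follow by monotonicity. ∎

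Fix $\theta$. A *triple* $T$ for $(p,u)$ consists of derivations of $p:\pi$, of $u:A$ and of $E\Vdash_\theta\pi\triangleright A$. Its environment and weight are the sums of those of the first two derivations. Its *supply* is $E$, and $\mathrm{out}(T)=\mathrm{out}_\theta(\pi,A)$. It *ends in* the last rule of its third derivation. It is a *data triple* if $\pi$ and all members of $A$ are data types.

**Lemma 3 (compound triples).** Let $p=p_1p_2$ and $u=u_1u_2$ be compound data. A triple $T$ for $(p,u)$ ending in (comp) decomposes into a data triple $T_1$ for $(p_1,u_1)$ and a triple $T_2$ for $(p_2,u_2)$. Conversely, any such $T_1,T_2$ compose into such a $T$, whose types are determined by theirs and by $\mathrm{sh}(u_1)$. Environments, supplies and weights add, and

$$\mathrm{out}(T)=\mathrm{out}(T_1)\uplus\mathrm{out}(T_2).$$

*Proof.* Use the notation of (comp). By Lemma 1(a), $T$ contains derivations of $p_1:\delta$, $p_2:\pi$, $u_1:\delta'$ and $u_2:A_2$. Lemma 1(c) converts between $u_1:\delta'$ and $u_1:A_1$.

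It remains to check that $\mathrm{out}_\theta(\delta,[\delta'])=\mathrm{out}_\theta(\delta,A_1)$. If $\delta\in\theta$, both sides are $\{\delta\}$. Otherwise $T_1$ ends in (test) or (comp). Then $A_1$ is a singleton, so $A_1=[\delta']$. ∎

**Lemma 4 (null triples).** Every pair $(p,u)$ has a null triple $T$ with supply $0$ and $\mathrm{out}(T)=\mathrm{out}_\theta(p,u)$. It is a data triple if $p$ and $u$ are data, and it ends in (comp) if both are compound.

*Proof.* Use induction on $p$. If $p$ is not a value, use (bot) and (idle). If it is a binder, use (sym) and (bind) with $A=[\,]$. If both terms are compound data, use the induction hypothesis and Lemma 3. Otherwise use (test) with $\pi=\mathrm{sh}(p)$, taking $\sigma=\mathrm{sh}(u)$ if $u$ is a value and $\sigma=\bot$ if not. ∎

### Replacement

A *copy* of a subterm occurrence in a derivation is a subderivation assigning a type (not a multiset) to that occurrence. An occurrence can have any number of copies.

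The side conditions of our rules concern types and environments, and never the form of the subterms. So, given a derivation for $C\langle r\rangle$, we may replace every copy of $r$ by a derivation for $r'$ with the same type and environment. This gives a derivation for $C\langle r'\rangle$, and the weight changes additively. Each replacement uses the names opened on the path to that copy.

If the new environments are smaller, we still get a lax derivation, and the final environment does not grow. Strictness can be lost only when a copy lies in the body premise of (succ).

Our constructions preserve freshness for the following reasons.

- Going forwards along $t\to t'$, they open no new names, and $\mathrm{fn}(t')\subseteq\mathrm{fn}(t)$.
- Going backwards, we first permute names so that the derivation for $t'$ opens no name of $\mathrm{fn}(t)$. This preserves weight, tightness, shallowness and size. Every newly opened name is then chosen fresh.

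## 5. Single steps

A derivation for a redex $(\lambda_\theta p.s)u$ *fires* it if it ends in (app) with left premise (succ) or (fail). It then contains a triple $T$ for $(p,u)$. A derivation is *$\bot$-free* if $\bot$ occurs nowhere in it.

**Lemma 5 (contraction).** Let $r$ be a redex with contractum $r'$ and cost $\kappa$. Let $\Phi$ be a lax derivation of $\Gamma\vdash^w r:\sigma$.

(a) If $\Phi$ does not fire $r$, then $\sigma=\bot$.

(b) If $\Phi$ fires $r$, it does so by (succ) exactly when $r$ is successful. There is a lax derivation $\Phi'$ of $\Gamma'\vdash^{w'}r':\sigma$ with $\Gamma'\le\Gamma$ and $w'+\kappa\le w$.

(c) If in (b) $\Phi$ is strict, so is $\Phi'$. In this case, for a successful redex, $\Gamma'=\Gamma$, $w'+\kappa=w$, and $\bot$-freeness is preserved. For a failing redex, $w'+\kappa=w$ provided $T$ has weight $0$.

*Proof.* (a) Lemma 1 excludes (data) and (neut), and Lemma 2(b) excludes (stuck). The remaining non-firing cases are (bot), (skip), and (app) over (probe). All give type $\bot$.

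(b), (c) By Lemma 2(a), $\mathrm{out}(T)=\mathrm{out}_\theta(p,u)$. In the failing case, let $\Phi'$ be the premise typing $I$.

For the successful case, we prove the following by induction on the matching derivation.

> If $\mathrm{out}(T)$ and $\mathrm{out}_\theta(p,u)$ are both sets, then $\mathrm{sk}(\pi)=p$, the derivation for $p$ is null, and the derivation for $u$ regroups into derivations of $u_x:E(x)$, with the same total environment and weight.

The pattern $p$ is a value, and (idle) is excluded. For (bind), Lemma 1 gives $p=\hat x$, and the claim is immediate. In the other two cases $p$ is not a binder, so $u$ is a value too. For (test), an outcome that is a set forces both types to be the same name $a$, so $p=u=\hat a$. For (comp), both terms are compound data, and all the outcomes of the components are sets. Apply Lemma 3 and the induction hypothesis.

Now take the premise $\Delta\vdash s:\sigma$. For each $x\in\theta$, its (var) leaves for $x$ correspond bijectively to the members of $\Delta(x)\le E(x)$. Substitute $u_x$ for $x$ throughout, and replace each such leaf by a distinct derivation for $u_x$ of the same type.

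By freshness, no name opened in this premise is free in $u$. Hence the substitution requires no renaming of opened names and disturbs no side condition. The result is $\Phi'$. In the strict case every derivation for $u_x$ is used, and the only weight removed is that of the (succ) instance. This weight is $\kappa$, because $\mathrm{sk}(\pi)=p$. ∎

**Lemma 6 (expansion).** Let $r=(\lambda_\theta p.s)u$ be a redex with contractum $r'$ and cost $\kappa$. A derivation of $\Gamma\vdash^w r':\sigma$ that opens no name of $\mathrm{fn}(r)$ yields a derivation of $\Gamma\vdash^{w+\kappa}r:\sigma$. If $r$ is successful, $\bot$-freeness is preserved.

*Proof.* Choose $\theta$ fresh. If $r$ fails, combine the given derivation for $I$ with the triple of Lemma 4, using (fail) and (app).

Suppose $r$ is successful. Cut out each copy of each substituted occurrence of $u_x$, and put a (var) leaf for $x$ in its place. We make one exception. If $u_x$ is a value and the copy has type $\bot$, the copy is null, and we type $x$ by (bot) instead.

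No opened name is free in $u$, so all side conditions survive. We obtain derivations of $\Delta\vdash s:\sigma$ and of $u_x:\Delta(x)$ for $x\in\theta$. Their weights sum to $w$. Their environments, after removing $\Delta|_\theta$, sum to $\Gamma$. If $u_x$ is data, then $\Delta(x)$ contains only data types.

Build a triple by induction on the computation of $\mathrm{out}_\theta(p,u)$. Use (bind) with $u_x:\Delta(x)$ for clause 1, (test) for clause 2, and Lemma 3 for clause 3. Whenever the argument is data, the triple built is a data triple, so Lemma 3 applies.

The final triple has outcome $\theta$, supply $\Delta|_\theta$, and $\mathrm{sk}(\pi)=p$. Conclude by (succ) and (app). ∎

**Lemma 7 (arbitrary steps).** Let $t\to t'$.

(a) If $t'$ has a tight (respectively shallow) derivation, so does $t$.

(b) If $t$ has a lax tight derivation of weight $w$, then $t'$ has one of weight $w'\le w$. If some copy of the contracted redex fires it, then $\ell(w')<\ell(w)$.

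*Proof.* For (a), replace every copy of the contractum using Lemma 6. For (b), replace the firing copies of the redex using Lemma 5(b). Replace the others by (bot), which Lemma 5(a) allows. ∎

## 6. Soundness

A lax derivation $\Phi$ of weight $w$ *pays for* a step $t\to t'$ of cost $\kappa$ if there is a lax derivation $\Phi'$ for $t'$, of weight $w'$, such that:

- $\Phi'$ has the same type and no larger environment, and opens no new name;
- $w'+\kappa\le w$;
- if $\Phi$ is strict, then $\Phi'$ is strict and $w'+\kappa=w$.

The hole of a weak context never lies in the body of an abstraction. So if the hole has a single copy and that copy pays for a step, the whole derivation pays for it, by replacement.

Call a derivation of $t:\sigma$ *finished* in the following cases:

- $\sigma=\bot$, and the weight is $0$;
- $\sigma=\mathsf{ne}_n$, the term $t$ is weakly normal, and the last rule is (var), (neut) or (stuck);
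- $\sigma$ is of any other form, and $t$ is a value.

Thus the term of a finished derivation is weakly normal unless its type is $\bot$.

**Lemma 8 (progress).** A lax derivation of $\Gamma\vdash t:\sigma$ with $\Gamma$ tight is finished or pays for a weak step.

*Proof.* Use induction on $|t|$. Derivations ending in an axiom or an abstraction rule are finished. For (var), this holds because $\Gamma$ is tight.

Let $t=t_1u$ be typed by an application rule. Its premises have tight environments. If the premise for $t_1$ pays for a weak step, we are done. So assume that premise is finished.

The cases (skip) and (data) are then finished. In case (neut), $t_1$ is weakly normal and is not an abstraction, so $t$ is weakly normal. Two cases remain, and in both $t_1=\lambda_\theta p.s$. An *inner step* will mean a contraction at the hole of a $\theta$-inspection of $(p,u)$. Every inner step gives a weak step of $t$.

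**Case (stuck).** The terms $p$ and $u$ have one copy each, of normal type. We show, by an inner induction on $p$, that either one of these copies pays for an inner step or there is no inner step.

If the copy of $p$ pays for a weak step, use (I1). Otherwise $p$ is weakly normal, by the main induction hypothesis. If $p$ is a binder or is not a value, there is then no inner step. In the remaining case, if the copy of $u$ pays for a weak step, use (I2). Otherwise $u$ is weakly normal too.

Only (I3) is left, and it requires both terms to be compound data. Their components then have one copy each, of normal type, so the inner induction hypothesis applies.

By Lemma 2(b), $t$ is not a redex. So if there is no inner step, $t$ is weakly normal and the derivation is finished.

**Case (app).** The abstraction is typed by (succ), (fail) or (probe), so we have a triple $T$ for $(p,u)$ with tight environment. We claim that either $T$ pays for an inner step, keeping its types, or both of the following hold:

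1. $\mathrm{out}(T)\sqsubseteq\mathrm{out}_\theta(p,u)$;
2. if the supply of $T$ is $0$, then its weight is $0$.

Use induction on the matching derivation. By (I1) and the main induction hypothesis, we may assume that the derivation for $p$ is finished.

- For (idle), the weight is $0$ and $\mathrm{out}(T)=\mathsf{wait}$.
- For (bind), $p=\hat x$ and both outcomes are $\{x\}$. If the supply is $0$, then $A=[\,]$ and the weight is $0$.

For the other two rules, $p$ is a value that is not a binder, and $A=[\sigma']$. By (I2), we may also assume that the derivation of $u:\sigma'$ is finished.

- For (test), both weights are $0$. If $\sigma'=\bot$, then $\mathrm{out}(T)=\mathsf{wait}$. Otherwise the types are $\mathrm{sh}(p)$ and $\mathrm{sh}(u)$, and they are not both compound. The same clause, 2 or 4, then computes both outcomes.
- For (comp), both terms are compound data. Decompose $T$ by Lemma 3. If a component pays for an inner step, recompose and use (I3). Otherwise 1 follows from monotonicity of $\uplus$, and 2 from additivity.

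This proves the claim. Suppose now that 1 and 2 hold. For (probe), the type is $\bot$ and the weight is $0$, so the derivation is finished. For (succ) and (fail), property 1 shows that $t$ is a redex. Lemma 5 then shows that the derivation pays for its contraction, using property 2 in the failing case. ∎

**Lemma 9.** A lax tight derivation of a weakly normal term ends in (var), (sym), (data), (lam), (neut) or (stuck). Each immediate subterm has exactly one copy, and this copy is tight. If the term is a normal form, the weight is $0$ and the type has the size of the term.

*Proof.* The derivation is finished, by Lemma 8. The list of rules follows from the definition of "finished" and Lemma 1. The statement about copies is read off these rules. The last statement follows by induction on the term, since these rules add no weight and each accounts for one node. ∎

**Proposition 10 (soundness).** A lax tight derivation of $\Gamma\vdash^w t:\tau$ yields an evaluation of cost at most $w$ to a normal form of size $|\tau|$. If the derivation is strict, the cost is exactly $w$. A strict shallow derivation of weight $w$ yields weak steps of total cost $w$ to a value.

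*Proof.* If $t$ is not normal, take an outermost subterm $t_0$ that is not weakly normal. Apply Lemma 9 along the path to $t_0$. It shows that $t_0$ has exactly one copy, that this copy is tight, and that the path uses no (succ).

The copy cannot be finished, so it pays for a weak step. By replacement, the whole derivation pays for a demanded step, and the new derivation is tight with the same type.

Each payment decreases $\ell(w)$, so iteration reaches a normal form. There the weight is $0$ and the size is $|\tau|$, by Lemma 9.

For a shallow derivation, iterate Lemma 8. The process ends at a value, where the weight is $0$ by Lemma 1(b). ∎

We record a feature of this construction for Theorem D.

> **(†)** Every step contracts a redex fired by a copy in the current derivation. No instance of (succ) or (fail) is created: existing instances are only moved, substituted into, or deleted.

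Indeed, every payment originates in Lemma 5(b) and is propagated by regrouping and replacement.

## 7. Completeness

Lemma 6 adds the cost of a step once for each copy of the contractum. For an exact count we need exactly one copy. An abandoned computation may have none, and the next lemma supplies one at no cost.

**Lemma 11 (exposure).** Let $W$ be a weak context and $q$ any term. A derivation of $\Gamma\vdash^w W\langle q\rangle:\sigma$ can be changed into one with the same $\Gamma,w,\sigma$ in which the hole has exactly one copy. A $\bot$-free derivation already has exactly one copy of the hole.

*Proof.* We prove two further statements simultaneously, by induction on weak contexts and inspections. Let $(p,u)$ be an inspection filled with $q$.

**(N)** Derivations of normal types for $p$ and $u$ can be changed so that the hole has exactly one copy, keeping their types, environments and weights.

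**(T)** A triple $T$ for $(p,u)$ can be changed into a triple $T'$ in which the hole has exactly one copy, keeping its environment, supply and weight. Moreover:

- $\mathrm{out}(T)\sqsubseteq\mathrm{out}(T')$;
- data triples remain data triples;
- the types do not change if $\mathrm{out}(T)$ is a set.

*Weak contexts.* The case $\Box$ is trivial.

For $W_1u$, first replace a final (bot) by (skip) over (bot). Every application rule has exactly one copy of its left subterm, so the induction hypothesis applies.

For $(\lambda_\theta P.s)U$, Lemma 1 excludes (data) and (neut). For (stuck), use (N). A derivation ending in (bot) or (skip) is null. Replace it by (app) over (probe), with the triple of Lemma 4. This leaves (app), where we use (T). The properties in (T) preserve the side conditions and the weight of the abstraction rule.

*Statement (N).* For (I1) and (I2), apply the induction hypothesis for the weak context. For (I3), each component has one copy, of normal type, by Lemma 1(a). Apply (N) to the pair containing the hole.

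*Statement (T).*

- **(I1).** The pattern has exactly one copy. Apply the induction hypothesis to it.
- **(I2).** The pattern is a value and not a binder, so $T$ does not end in (bind). If it ends in (idle), it is null. In that case replace it by a (test) triple with $p:\mathrm{sh}(p)$ and $u:[\bot]$, using (bot) for $u$. Now $u$ has exactly one copy, and the induction hypothesis applies.
- **(I3).** Both terms are compound data, so again (bind) is impossible. If $T$ ends in (test), the argument must have type $\bot$. Thus a triple ending in (idle) or (test) is null, with supply $0$ and outcome $\mathsf{wait}$. Replace it by the triple of Lemma 4. Now the triple ends in (comp). Decompose it by Lemma 3, apply (T) to the component containing the hole, and recompose. The hole lies inside an argument of a data spine, so regrouping does not change its number of copies.

Types were changed only at subtriples with outcome $\mathsf{wait}$, and there are none when $\mathrm{out}(T)$ is a set. The inequality on outcomes follows from monotonicity of $\uplus$. Data triples keep their types in (I1) and (I2), and (I3) always produces a data triple.

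Finally, every change was triggered by an occurrence of $\bot$. This proves the statement about $\bot$-free derivations. ∎

**Proposition 12 (completeness).** An evaluation of cost $w$ from $t$ to $v$ yields a tight derivation for $t$ of weight $w$, whose type has size $|v|$. If no step fails, the derivation can be chosen $\bot$-free. Weak steps of total cost $w$ from $t$ to a value yield a shallow derivation of weight $w$.

*Proof.* First, every normal form $v$ has a $\bot$-free tight derivation of weight $0$, with a type $\tau$ such that $\mathrm{sk}(\tau)=\mathrm{sk}(v)$. Use induction on $v$, choosing all bound names distinct and fresh. Variables get $\mathsf{ne}_1$, symbols use (sym), and abstractions use (lam).

For $v_1v_2$, use (data), (neut) or (stuck) according to the type of $v_1$. The side condition of (stuck) holds because $v$ is not a redex and outcomes depend only on skeletons. Lemma 9 gives $|\tau|=|v|$.

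Now consider a demanded step of cost $\kappa$,

$$t=C\langle W\langle r\rangle\rangle\ \to\ t'=C\langle W\langle r'\rangle\rangle,$$

where the proper ancestors of $W\langle r\rangle$ are weakly normal. Let $\Phi'$ be a tight derivation for $t'$.

We claim that $W\langle r'\rangle$ has exactly one copy in $\Phi'$. The proof of Lemma 7(a) gives a tight derivation $\Phi$ for $t$ with the same rules outside the copies of $r$. By Lemma 9 along $C$, the occurrence $W\langle r\rangle$ has exactly one copy in $\Phi$. The claim follows.

Apply Lemma 11 to the copy in $\Phi'$, so that $r'$ has exactly one copy. Expand that copy by Lemma 6. We get a tight derivation for $t$, with weight increased by exactly $\kappa$ and a type of the same size. If $r$ is successful, $\bot$-freeness is preserved. Induction on the evaluation proves the first two statements.

For the last, start from the null derivation of the shallow type of the value. Apply Lemmas 11 and 6 to each weak step, working backwards. ∎

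## 8. Proofs of the theorems

**Theorem A** is Propositions 10 and 12. ∎

**Theorem B.** Normal forms have tight derivations, by Proposition 12. By Lemma 7(a), so does every term that reduces to one. A tight derivation gives an evaluation by Proposition 10, and an evaluation ends in a normal form. The same argument applies to values and shallow derivations. ∎

**Theorem C.** Let $w$ be the cost of a failure-free evaluation. Proposition 12 gives a $\bot$-free tight derivation $\Phi$ of weight $w$. Since the last component of $w$ is $0$, the derivation does not use (fail).

Consider any demanded step from $t$, of cost $\kappa$. By Lemmas 9 and 11, its redex has exactly one copy in $\Phi$. The type of this copy is not $\bot$, so it fires the redex, necessarily by (succ). Lemma 5(c) and replacement give a $\bot$-free tight derivation of weight $w-\kappa$ for the reduct.

The argument can be repeated on the reduct. So every maximal sequence of demanded steps is finite. It ends in a normal form, where the weight is $0$, and therefore its cost is $w$. ∎

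**Theorem D.** We use the following fact from [7]: in PPC, all developments of a set of redexes are finite, and all its complete developments end in the same term. The idea of locating needed redexes through typings goes back to Gardner [10].

Take a tight derivation $\Phi$ for $t$ of weight $w$, with $\ell(w)=\mu(t)$. If $t\to t'$, Lemma 7(b) and Proposition 10 give $\mu(t')\le\mu(t)$. The inequality is strict if some copy in $\Phi$ fires the contracted redex.

Let $R$ be necessary, and suppose that no member of $R$ is fired in $\Phi$. Mark the abstraction of each redex in $R$, and carry the marks passively through reduction. Every residual of a member of $R$ then has a marked abstraction.

No marked abstraction is typed by (succ) or (fail) in $\Phi$. Such an instance would be the left premise of (app), and would fire a member of $R$. By (†), this remains true throughout the evaluation constructed in Proposition 10, and that evaluation contracts only fired redexes. It therefore reaches the normal form without contracting a residual of $R$. This contradicts necessity.

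So $R$ contains a fired redex, and contracting it decreases $\mu$. A complete development of $R$ may begin with this redex, and its remaining steps do not increase $\mu$. Every round therefore decreases $\mu$, and interleaved steps do not increase it. ∎

The bound in Theorem D is attained. On a normalisable λ-term, the leftmost-outermost redex alone forms a necessary set. By Theorem C, repeatedly contracting it takes exactly $\mu(t)$ rounds.
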